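\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\ZZ{{\mathbb Z}}
\def\CM{\mathcal C}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title[Bounded infinite transitivity]{Bounded infinite transitivity for Calogero-Moser spaces and their rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that four triangular automorphisms suffice to map any finite tuple of distinct points of complex Calogero-Moser spaces to any other tuple of the same type, and that three do not. Over an arbitrary field of characteristic zero five suffice, and this is optimal over every number field. Over a finite field of odd characteristic $p>n$, triangular automorphisms generate the product of the alternating groups of the first $n$ spaces.
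\end{abstract}
\maketitle

\section{Introduction}

A group acts \emph{infinitely transitively} if it is transitive on $m$-tuples of distinct points for every~$m$. When the group comes with natural generators, one may ask how many of them are needed to move a given tuple. When the action is defined over a smaller field, one may ask whether rational points can be moved by rational generators. We study both questions for Calogero-Moser spaces.

\begin{definition}
Let $K$ be a field. We denote by $\CM_n(K)$ the set of $GL_n(K)$-orbits of quadruples $(X,Y,v,w)$, where $X,Y\in Mat_n(K)$, $v$ is a column, $w$ is a row, and
\begin{equation}\label{CM}
[X,Y]+I=vw.
\end{equation}
A point is \emph{simple} if no proper subspace stable under $X$ and $Y$ contains~$v$, and no nonzero one lies in $\ker w$. The set of simple points is denoted by $\CM_n^\circ(K)$.
\end{definition}

Suppose that $n!\ne0$ in~$K$. Then all points are simple, since $[X,Y]=-I$ cannot hold on a nonzero subspace or quotient of~$K^n$, as the trace shows. In this case $\CM_n(K)$ is the set of conjugacy classes of pairs $(X,Y)$ with $\rk([X,Y]+I)=1$. In particular, $\CM_n(\CC)$ is the usual Calogero-Moser space, a smooth affine variety of dimension~$2n$, see~\cite{Wil}.

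\begin{definition}
\emph{Horizontal} and \emph{vertical shears} are, respectively, the maps
$$
\Phi_f\colon (X,Y)\mapsto (X+f(Y),Y),\qquad \Psi_f\colon (X,Y)\mapsto (X,Y+f(X)),\qquad f\in K[t],
$$
with $v$ and $w$ unchanged. The group they generate is denoted by $G(K)$. It acts on all the sets $\CM_n(K)$ and preserves simplicity.
\end{definition}

Berest and Wilson~\cite{BW} proved that $G(\CC)$ is transitive on $\CM_n(\CC)$. Berest, Eshmatov and Eshmatov~\cite{BEE} proved double transitivity and conjectured the following statement, established by Kuyumzhiyan.

\begin{theorem}[\cite{Ku}]\label{Known}
Let $P_1,\ldots,P_m$ and $Q_1,\ldots,Q_m$ be two tuples of distinct points with $P_i,Q_i\in\CM_{n_i}(\CC)$; the $n_i$ may repeat. Then some element of $G(\CC)$ maps each $P_i$ to~$Q_i$.
\end{theorem}

The case of $\CM_2$ is also treated in~\cite{KMN}. Later, Andrist~\cite{An} and Andrist and Huang~\cite{AH} proved density properties for larger groups of automorphisms of $\CM_n(\CC)$. The proof in~\cite{Ku} uses a number of shears that grows with~$m$. It also needs an algebraically closed field, since it prescribes the spectra of $X$ and $Y$ simultaneously.

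In Theorem~\ref{Main} we show that the element in Theorem~\ref{Known} can always be taken to be a product of \emph{four} shears, and that three are not enough. Over any infinite field in which all $n_i!$ are nonzero, \emph{five} shears suffice, and over $\mathbb R$, $\mathbb Q_p$ or a number field four do not. In Theorem~\ref{Finite} we determine the permutation group obtained over a finite field of characteristic $p>n$; for the plane $\CM_1$, compare Maubach~\cite{Ma}. The restriction on the characteristic is necessary for transitivity on $\CM_n(K)$, see Remark~\ref{Small}. The proofs do not use the earlier transitivity theorems.

The main new ingredient is that $\det(X+f(Y))$ is an irreducible polynomial in the coefficients of~$f$. It follows that a single shear separates the spectra of any number of points. After that the points can be moved independently, as in~\cite{Ku}.

\section{Geometry of Calogero-Moser spaces and their shears}

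We first describe some orbits of shears, then study the polynomial $\det(X+f(Y))$, and finally prepare for small fields. We write $\chi_X$ for the characteristic polynomial of~$X$, and $P+(a,b)$ for the point obtained from $P$ by adding scalars $a,b$ to $X,Y$. The \emph{rotation} $(X,Y,v,w)\mapsto(Y,-X,v,w)$ interchanges the two kinds of shears. The \emph{transposition} $(X,Y,v,w)\mapsto(X^T,-Y^T,w^T,v^T)$ interchanges rows and columns. Both preserve~\eqref{CM} and simplicity. Simplicity is also preserved by field extensions.

Let $A=X+f(Y)$ and $R=R(z)=(z-Y)^{-1}$. From~\eqref{CM} and $[A,R]=R[A,Y]R$ we get
\begin{gather}
\tr C=wCv\quad\text{if $C$ commutes with $A$ or with $Y$},\label{trace}\\
(A+R)R=R(A+vwR),\label{shift}\\
AYx=YAx-x\quad\text{if } wx=0.\label{Weyl}
\end{gather}

\begin{lemma}\label{Eigen}
Let $u$ be a column and $u'$ a row with $Au=0$ and $u'A=0$. Then
$$
u'R^2u=(u'Rv)(wRu),\qquad u'u=(u'v)(wu).
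$$
If the point is simple and $u,u'\ne0$, then $wRu$, $u'Rv$ and $u'R^2u$ are nonzero rational functions of~$z$.
\end{lemma}
\begin{proof}
The first identity follows from~\eqref{shift}, and the second is its coefficient of~$z^{-2}$ at infinity. If $wRu=0$, then $K[Y]u\subset\ker w$. By~\eqref{Weyl} this subspace is $A$-stable, contrary to simplicity. Transposition gives $u'Rv\neq0$.
\end{proof}

The next lemma is a version of \cite[Prop.~1.10]{Wil} and \cite[Lemma~10.2]{BW} that does not require diagonalization.

\begin{lemma}\label{Chart}
Let $\chi\in K[t]$ be monic of degree~$n$ and let $r\in K[t]/(\chi)$. There is exactly one point of $\CM_n(K)$ such that $\chi_X=\chi$, the vector $v$ is cyclic for~$X$, and $Yv=r(X)v$. The shear $\Psi_f$ replaces $r$ by $r+f$.

If $\chi_X$ is separable, then $v$ is automatically cyclic for $X$ and the point is simple.
\end{lemma}
\begin{proof}
For such a point, $(K^n,X,v)$ is identified with $(K[t]/(\chi),t,1)$. The row $w$ is determined by $wX^jv=\tr X^j$, and $Y$ is determined by $Yv$ and the relation $YX=XY+I-vw$. Conversely, define $w$ by these traces. Then $vw-I$ is orthogonal, for the trace form, to the centralizer $K[X]$ of~$X$. Hence it equals $[X,Y]$ for some~$Y$, and adding a polynomial in $X$ to $Y$ makes $Yv$ arbitrary.

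If $\chi_X$ is separable, then the left and right eigenvectors of each eigenvalue satisfy $u'u\ne0$. By Lemma~\ref{Eigen}, $u'v\ne0$ and $wu\ne0$. So both $v$ and $w$ are cyclic for~$X$.
\end{proof}

\begin{remark}[\cite{Ku}]\label{CRT}
The effect of $\Psi_f$ on a point depends only on $f$ modulo~$\chi_X$. Suppose that several points have pairwise coprime polynomials~$\chi_X$. By the Chinese remainder theorem, vertical shears chosen separately for these points can be replaced by a single one. The same holds for $\chi_Y$ and horizontal shears.
\end{remark}

\begin{lemma}\label{Spectra}
Let $K$ be algebraically closed, and let $\chi,\psi$ be monic of degree $n$ with $\chi$ separable. Then there is a point with $\chi_X=\chi$ and $\chi_Y=\psi$.
\end{lemma}
\begin{proof}
This is Friedland's additive inverse eigenvalue theorem~\cite{Fr}. Take a point with $\chi_X=\chi$ and $X$ diagonal. Any matrix $\Diag(t_1,\ldots,t_n)$ may be added to~$Y$. The coefficients $c_1,\ldots,c_n$ of the resulting characteristic polynomial have, up to sign, the elementary symmetric functions of the $t_i$ as leading forms. Hence $K[t_1,\ldots,t_n]$ is a finite module over $K[c_1,\ldots,c_n]$. So $(c_1,\ldots,c_n)\colon K^n\to K^n$ is finite, and therefore surjective.
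\end{proof}

Over other fields we replace Lemma~\ref{Spectra} by the horizontal orbit of the base point $O=(X_0,Y_0,v_0,w_0)$ used in~\cite{BEE}. In a basis $e_0,\ldots,e_{n-1}$, with $e_{-1}=e_n=0$, it is given by
$$
X_0e_j=e_{j+1},\qquad Y_0e_j=(j-n)e_{j-1},\qquad v_0=e_0,\qquad w_0=ne_0^*.
$$

\begin{lemma}\label{Slice}
Suppose that $n!\ne0$ in $K$. Then $f\mapsto\chi_{X_0+f(Y_0)}$ is a bijection from $K[t]/(t^n)$ onto the set of monic polynomials of degree~$n$. It sends $t^{n-1}$ to $t^n-c$ with $c\ne0$. Every point of $\CM_n(K)$ with $Yv=0$ has the form $\Phi_fO$.
\end{lemma}
\begin{proof}
Write $f=\sum f_jt^j$ and give $f_j$ the weight $j+1$. A word in $X_0,Y_0$ has zero trace unless the two letters occur equally often. So $\tr(X_0+f(Y_0))^k$ is homogeneous of weight~$k$. For $1\le k\le n$ it is thus the sum of $a_kf_{k-1}$ and a polynomial in $f_0,\ldots,f_{k-2}$, where
$$
a_k=k\tr(X_0^{k-1}Y_0^{k-1})=(-1)^{k-1}k\sum_{l=1}^{n-k+1}l(l+1)\cdots(l+k-2)=(-1)^{k-1}\frac{n!}{(n-k)!}\ne0 .
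$$
Newton's identities give the first two assertions. If $Yv=0$, then $K[X]v$ is $Y$-stable by~\eqref{CM}, so $v$ is cyclic for $X$ by simplicity. By Lemma~\ref{Chart} such a point is determined by~$\chi_X$. The points $\Phi_fO$ satisfy $Yv=0$ and realize every~$\chi_X$.
\end{proof}

In Lemmas~\ref{Shiota}--\ref{Determines} the field is algebraically closed, of any characteristic. Let $E_d$ be the space of polynomials of degree less than~$d$. For $P\in\CM_n^\circ(K)$ and $d\ge n$ put
$$
\tau_P\colon E_d\to K,\qquad \tau_P(f)=\det(X+f(Y)).
$$
This polynomial is monic of degree $n$ in the constant term~$f_0$. Over $\CC$ it is, up to rescaling the variables, the KP tau function of~$P$, and the next lemma is due to Shiota, see~\cite{Shi} and \cite[Lemma~5.6]{Wil}. We give a proof valid in all characteristics.

\begin{lemma}\label{Shiota}
The discriminant of $\tau_P$ with respect to $f_0$ is nonzero. Thus $X+f(Y)$ has simple spectrum for some $f\in E_d$.
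\end{lemma}
\begin{proof}
Let $Z$ be an irreducible component of the hypersurface $\tau_P=0$. We must show that $\partial\tau_P/\partial f_0$ does not vanish identically on~$Z$. Replace $Z$ by a smooth dense open subset on which the kernels of the matrices $A=X+f(Y)$ form a trivial vector bundle. Let $u$ be a section of it. Differentiating $Au=0$ along a tangent vector $g\in T_fZ\subset E_d$ gives
\begin{equation}\label{derivative}
A\dot u+g(Y)u=0.
\end{equation}
So, for nonzero right and left kernel vectors $u,u'$ of $A$, the functional $g\mapsto u'g(Y)u$ vanishes on the hyperplane~$T_fZ$. It is nonzero by Lemma~\ref{Eigen}, hence
\begin{equation}\label{tangent}
T_fZ=\{g\in E_d : u'g(Y)u=0\}.
\end{equation}
Fix $u'$ and $g\notin T_fZ$. By~\eqref{tangent}, the linear form $u\mapsto u'g(Y)u$ on $\ker A$ is injective. Thus $\dim\ker A=1$.

Now let $u$ be a nowhere vanishing section. By Lemma~\ref{Eigen} there is a least $a\geq0$ such that $wY^au$ is not identically zero on~$Z$. Suppose that $a>0$, and take a point where $wY^au\ne0$. By~\eqref{Weyl} we have $AYu=-u$. Hence $u'u=0$, and the constant polynomial $1$ is a tangent vector by~\eqref{tangent}. For this vector \eqref{derivative} reads $A\dot u=-u$, so $\dot u\in Yu+Ku$. Differentiating the identity $wY^{a-1}u=0$, we get $0=wY^{a-1}\dot u=wY^au$, a contradiction.

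Thus $wu\ne0$ at a general point of~$Z$. By transposition $u'v\ne0$ there, so $u'u\ne0$ by Lemma~\ref{Eigen}. The adjugate matrix $\adj A$ is a nonzero multiple of $uu'$. Therefore $\partial\tau_P/\partial f_0=\tr\adj A\ne0$.
\end{proof}

For $z$ outside the spectrum of $Y$ define the polynomial
$$
[z]=\frac{\chi_Y(z)-\chi_Y(t)}{(z-t)\chi_Y(z)}\in E_d,
$$
whose value at $Y$ is $R(z)$. By~\eqref{shift}, the matrix $X+R(z)$ is conjugate to $X+vwR(z)$. Hence for $\lambda\in K$
\begin{equation}\label{Miwa}
\tau_P([z]-\lambda)=\det(X-\lambda)+wR(z)\adj(X-\lambda)v.
\end{equation}
In soliton theory, adding $[z]$ is known as a Miwa shift, and identity~\eqref{Fay} below is a special case of Fay's trisecant identity.

\begin{lemma}\label{Irreducible}
The polynomial $\tau_P$ is irreducible.
\end{lemma}
\begin{proof}
Suppose that $\tau_P=\sigma_1\sigma_2$ with nonconstant factors. We may take them monic in $f_0$, necessarily of positive degree. Shearing $P$ by an element of $E_d$ translates~$\tau_P$, so by Lemma~\ref{Shiota} we may assume that $X$ has simple spectrum. Since $R(\infty)=0$, the matrix $X+R(z)$ is defined and has simple spectrum for all $z$ in a cofinite set $U\subset K$.

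There is no $\lambda$ for which \eqref{Miwa} vanishes identically in~$z$. Indeed, putting $z=\infty$ shows that such a $\lambda$ is an eigenvalue of~$X$. Then $\adj(X-\lambda)=uu'$ for eigenvectors with $u'u\neq0$, and \eqref{Miwa} equals $(wRu)(u'v)$, which is nonzero by Lemma~\ref{Eigen}.

So each of the two nonempty curves $\sigma_i([z]-\lambda)=0$ in $U\times K$ projects onto a cofinite subset of the $\lambda$-line. Choose $\lambda$ outside the spectrum of $X$ and $z_1,z_2\in U$ with $\sigma_i([z_i]-\lambda)=0$. As $X+R(z_i)$ has simple spectrum,
\begin{equation}\label{nonzero}
\sigma_2([z_1]-\lambda)\ne0,\qquad \sigma_1([z_2]-\lambda)\ne0.
\end{equation}
In particular, $z_1\ne z_2$. We claim that
\begin{equation}\label{Fay}
\tau_P([z_1]+[z_2]-[z]-\lambda)=0\quad\text{for all }z\in U.
\end{equation}
Put $A=X-\lambda$, $R_i=R(z_i)$, $x=A^{-1}v$ and $u=R_2R_1x\ne0$. By~\eqref{Miwa}, $wR_1x=wR_2x=-1$. Since $R_1-R_2=(z_2-z_1)R_2R_1$, this gives $wu=0$. Applying~\eqref{shift} first to $A$ and then to $A+R_1$, we obtain
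\begin{align*}
(A+R_1)R_1x&=R_1(v+vwR_1x)=0,\\
(A+R_1+R_2)u&=R_2\bigl((A+R_1)R_1x+vwu\bigr)=0.
\end{align*}
By~\eqref{Weyl}, $(A+R_1+R_2)(z-Y)u=u$. Thus $A+R_1+R_2-R(z)$ annihilates the nonzero vector $(z-Y)u$, which proves~\eqref{Fay}.

Since $U$ is irreducible, one of $\sigma_1,\sigma_2$ vanishes at $[z_1]+[z_2]-[z]-\lambda$ for all $z\in U$. Taking $z=z_1$ for $\sigma_1$, or $z=z_2$ for $\sigma_2$, contradicts~\eqref{nonzero}.
\end{proof}

\begin{lemma}\label{Determines}
If $P,P'\in\CM_n^\circ(K)$ and $\tau_P=\tau_{P'}$ on $E_{2n}$, then $P=P'$. If both quadruples are defined over a subfield, they are conjugate over it.
\end{lemma}
\begin{proof}
Define $[z]$ using $\chi_Y\chi_{Y'}$ in place of $\chi_Y$, so that \eqref{Miwa} holds for both points. Then $wR(z)(X-\lambda)^{-1}v$ is the same for both, hence so are all the numbers $wY^iX^jv$. Reorder words by means of $XY=YX-I+vw$. Induction on the length shows that $w\,a(X,Y)v$ is the same for both points, for every noncommutative polynomial~$a$. By simplicity, $a(X,Y)v=0$ if and only if $w\,b(X,Y)a(X,Y)v=0$ for all~$b$. Therefore $a(X,Y)v\mapsto a(X',Y')v'$ is a well-defined isomorphism of the quadruples, over any common field of definition.
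\end{proof}

We return to an arbitrary field. The following statement is the key to the bounds.

\begin{lemma}\label{Separation}
Let $P_i\in\CM^\circ_{n_i}(K)$, $1\le i\le m$, be distinct points, let $N=\sum n_i$, and suppose that $|K|>N^2$. Then there is $f\in K[t]$ such that the matrices $X_i+f(Y_i)$ have simple and pairwise disjoint spectra.
\end{lemma}
\begin{proof}
Consider the polynomials $\tau_{P_i}$ on $E_N$ over the algebraic closure. By Lemmas~\ref{Shiota}--\ref{Determines} they are distinct and irreducible, and each is monic and separable in~$f_0$. So their product is separable in~$f_0$. Hence the discriminant of $\prod\chi_{X_i+f(Y_i)}$ is a nonzero polynomial in the coefficients of~$f$. Its degree is at most $N(N-1)<|K|$, so it is nonzero at some $K$-point.
\end{proof}

Over a small field this discriminant has too large a degree. There we move in directions of rank one. Step~1 below is modelled on Wilson's analysis of Jordan blocks in \cite[Sec.~6]{Wil}.

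\begin{lemma}\label{Growth}
Let $K=\FF_q$ have characteristic $p>n$, let $P\in\CM_n(K)$, and let $d$ be the degree of the minimal polynomial of~$Y$. Then there is $f\in K[t]$ such that
$$
\dim K[X+f(Y)]\,v\ge\min(n,d+1).
$$
\end{lemma}
\begin{proof}
In Steps 1 and 2 we work over $\overline K$. Let $J$ be the nilpotent part of~$Y$. For an eigenvalue $b$ of $Y$, let $V^b$ be the generalized eigenspace, $\pi^b$ the spectral projector onto it, $n_b=\dim V^b$, and $h_b$ the largest size of a Jordan block in it. Then $d=\sum h_b$, and $F_b=J^{h_b-1}\pi^b$ is a polynomial in~$Y$.

\smallskip
Step 1. We construct a grading. Decompose the space into Jordan blocks $V_i$ with projectors~$\pi_i$. By~\eqref{trace}, $w\pi_iv=\dim V_i\ne0$ and $wJ^k\pi_iv=0$ for $k>0$. Since $\pi_iv\neq0$, the block $V_i$ has a basis $e_{i,k}$, indexed by an interval of integers containing~$0$, such that $e_{i,0}=\pi_iv$ and $Je_{i,k}=e_{i,k+1}$; the last vector goes to zero. Give $e_{i,k}$ the degree~$k$. Then $J$ has degree~$1$, and $vw$ has no components of negative degree.

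Let $C=\pi_iC\pi_j\ne0$ commute with $Y$ and be homogeneous of degree $\delta\le0$. It maps the lowest basis vector of $V_j$ to $c\neq0$ times a basis vector of~$V_i$, so $J^{-\delta}Cv=c\,e_{i,0}$. By~\eqref{trace}, $\tr(J^{-\delta}C)\ne0$. This forces $i=j$ and $\delta=0$, since otherwise $J^{-\delta}C$ is nilpotent. There are two consequences. First, the centralizer of~$Y$, which is graded, has no components of negative degree. Second, blocks with the same eigenvalue have different sizes, since a homogeneous isomorphism between two blocks, or its inverse, would have degree $\le0$. In particular, $\rk F_b=1$.

Put $X_{bc}=\pi^bX\pi^c$. Equation~\eqref{CM} gives
$$
(c-b)X_{bc}+[X_{bc},J]=\pi^b(vw-I)\pi^c.
$$
For $b\ne c$, looking at the lowest component shows that $X_{bc}$ has no components of negative degree. The components of $X_{bb}$ of degree $\le-2$ commute with $Y$, so they vanish. Thus $X$ is the sum of components of degree $\ge0$ and of an operator $X'$ of degree $-1$ preserving each~$V^b$. The degree zero part of the equation says that $X'$ and $J$ satisfy~\eqref{CM} on~$V^b$, with a suitable column and row. This point is simple because $n_b<p$.

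Write $F_b=uu'$ on $V^b$, so that $Ju=0$ and $u'J=0$. By Lemma~\ref{Eigen}, applied after rotation, $u'X'^ju=\tr(X'^jF_b)$ is nonzero for some~$j$. For degree reasons $j=h_b-1$. Hence
\begin{equation}\label{block}
\det(\lambda-X'-sF_b)|_{V^b}=\lambda^{n_b-h_b}(\lambda^{h_b}-c_bs),\qquad c_b\ne0.
\end{equation}

\smallskip
Step 2. Let $A=X+\sum_b s_bF_b$ with independent variables $s_b$, and let $k=\min(n,d+1)$. We claim that
$$
\omega_k=v\wedge Av\wedge\ldots\wedge A^{k-1}v\ne0.
$$
Give $\lambda$ the weight $1$ and $s_b$ the weight~$h_b$. An entry of $\lambda-A$ in a row of degree $i$ and a column of degree $j$ has weight at most $i-j+1$. The terms of exactly this weight form the matrix $\lambda-X'-\sum s_bF_b$. So the part of highest weight of $D=\det(\lambda-A)$ is the product of the polynomials~\eqref{block} with $s=s_b$.

Write $D=D_0D_1$, where $D_0$ collects the irreducible factors depending only on~$\lambda$. Comparing the parts of highest weight gives $\deg D_0\le n-d$. Since $\rk F_b=1$, the polynomial $D$ has degree at most one in each $s_b$, so $D_1$ has no repeated factors. These factors are separable in $\lambda$ because $p>n$. So $A$ has $\deg_\lambda D_1\ge d$ distinct eigenvalues coming from~$D_1$, and at least one more unless $D_1$ has degree~$n$. Thus $A$ has at least $k$ distinct eigenvalues. By~\eqref{trace}, every spectral projector $\pi$ of $A$ satisfies $w\pi v=\tr\pi\ne0$. The vectors $\pi v$ are therefore independent. They lie in the cyclic subspace generated by~$v$, and the claim follows.

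\smallskip
Step 3. We descend to $\FF_q$. Every minor of $A$ has degree at most one in each~$s_b$, and $\omega_{j+1}=v\wedge(\Lambda^jA)\omega_j$. So $\omega_k$ has degree at most $k-1<q$ in each~$s_b$. For each Frobenius orbit $b,b^q,\ldots,b^{q^{r-1}}$ of eigenvalues, substitute $y,y^q,\ldots,y^{q^{r-1}}$ for the corresponding variables, with a new variable $y$ for each orbit. Distinct monomials remain distinct, and the degree in $y$ is less than~$q^r$. So there are values $y\in\FF_{q^r}$ at which $\omega_k\ne0$. The Frobenius map sends $F_b$ to $F_{b^q}$, hence it fixes the resulting matrix $\sum s_bF_b\in\overline K[Y]$. This matrix is therefore $f(Y)$ with $f\in K[t]$.
\end{proof}

\section{Main results}

We begin with the number of shears.

\begin{theorem}\label{Main}
Let $P_1,\ldots,P_m$ and $Q_1,\ldots,Q_m$ be two tuples of distinct points with $P_i,Q_i\in\CM^\circ_{n_i}(K)$, and let $N=\sum n_i$.

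a) If $K$ is algebraically closed, of any characteristic, then a product of four shears maps each $P_i$ to~$Q_i$.

b) If $K$ is infinite, or merely $|K|>N^2$, and all $n_i!$ are nonzero in~$K$, then a product of five shears defined over $K$ maps each $P_i$ to~$Q_i$.

c) If $|K|>2$ and $n\ne0$ in $K$, then three shears do not suffice for triples of points of $\CM^\circ_n(K)$.

d) Suppose that $\operatorname{char}K\ne2$ and that the completion of $K$ at some nontrivial absolute value contains a non-square. Then four shears do not suffice for $8$-tuples of points of $\CM_2(K)$. This applies to $\mathbb R$, to $\mathbb Q_p$, and to all number fields.
\end{theorem}

In a) and b) all the polynomials can be taken of degree less than~$N$, by reducing them modulo the product of the relevant characteristic polynomials.

\begin{proof}
a) By Lemma~\ref{Separation}, a horizontal shear maps the $P_i$ to points $P_i'$ whose polynomials $\chi_X$ are separable and pairwise coprime. By rotation, a vertical shear maps the $Q_i$ to points $Q_i'$ whose polynomials $\chi_Y$ are separable and pairwise coprime. Lemma~\ref{Spectra} gives points $S_i$ with the same $\chi_X$ as $P'_i$ and the same $\chi_Y$ as~$Q_i'$. By Lemma~\ref{Chart} and Remark~\ref{CRT}, one vertical shear maps all the $P_i'$ to the $S_i$, and one horizontal shear maps all the $S_i$ to the~$Q_i'$. Altogether,
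$$
P_i\xrightarrow{\ \Phi\ }P_i'\xrightarrow{\ \Psi\ }S_i\xrightarrow{\ \Phi\ }Q_i'\xrightarrow{\ \Psi\ }Q_i.
$$

b) Choose distinct $b_1,\ldots,b_m\in K$ and obtain the $P_i'$ as in a). By Lemma~\ref{Chart} and Remark~\ref{CRT}, one vertical shear maps the $P_i'$ to points $P_i''$ satisfying $Yv=b_iv$. In the same way, a horizontal shear followed by a vertical one maps the $Q_i$ to points $Q_i''$ satisfying $Yv=b_iv$. By Lemma~\ref{Slice}, both $P_i''$ and $Q_i''$ lie in the horizontal orbit of $O+(0,b_i)\in\CM_{n_i}(K)$. Their polynomials $\chi_Y=(t-b_i)^{n_i}$ are coprime for different~$i$. So one horizontal shear maps all the $P_i''$ to the~$Q_i''$. We have used $2+1+2$ shears.

\smallskip
c) Take $P\in\CM_n^\circ(K)$ and $c\ne0,1$. Suppose that $\gamma=\gamma_3\gamma_2\gamma_1$ maps
$$
P,\ P+(1,0),\ P+(0,1)\qquad\text{to}\qquad P,\ P+(c,0),\ P+(0,c).
$$
Allowing trivial factors, we may assume that the shears $\gamma_i$ alternate. Let $\gamma_1,\gamma_3$ be horizontal. They commute with horizontal translations. So the values of $\tr X$ at the second and first points differ by $n$ after $\gamma_1$, and by $cn$ before~$\gamma_3$. But $\gamma_2$ does not change~$X$, a contradiction. If $\gamma_1,\gamma_3$ are vertical, use $\tr Y$ and the third point.

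\smallskip
d) In the completion $\widehat K$, all elements close to $1$ are squares. So some $c\in K$ is not a square in~$\widehat K$.

For a point of $\CM_2(K)$, let $\bar X,\bar Y$ be the traceless parts of $X,Y$. The matrices $\bar X^2=\xi$, $\bar Y^2=\eta$ and $\bar X\bar Y+\bar Y\bar X=h$ are scalar. Since $wv=2$, we have $[X,Y]^2=(vw-I)^2=I$, that is,
\begin{equation}\label{quadric}
h^2-4\xi\eta=1.
\end{equation}
A horizontal shear adds $s\bar Y$ to $\bar X$, and hence $2s\eta$ to~$h$, where $s$ depends only on the shear and on~$\chi_Y$. Vertical shears behave symmetrically.

Fix $M\in K$ with $|M|$ large. By Lemma~\ref{Chart} and the last observation, there are points $A_1,A_2$ with $\chi_Y=t^2-c$ whose values of $h$ differ by~$M$. Likewise there are points $B_1,B_2$ with $\chi_X=t^2-1$ whose values of $h$ differ by~$M$. For $i,j\in\{1,2\}$ put
$$
P_{ij}=A_i+(a_{ij},0),\qquad Q_{ij}=B_j+(0,b_{ij}),
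$$
with scalars chosen so that the eight points are distinct. Suppose that an alternating product of shears $\gamma=\gamma_4\gamma_3\gamma_2\gamma_1$ interchanges $P_{ij}$ and $Q_{ij}$ for all $i,j$. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume that $\gamma_1$ is horizontal.

The values $h_i=h(\gamma_1P_{ij})$ do not depend on~$j$, and they differ by~$M$. The values $k_j=h(\gamma_4^{-1}Q_{ij})$ do not depend on~$i$, and they also differ by~$M$. Choose $i,j$ with $|h_i|,|k_j|\ge|M|/2$. The point $S=\gamma_2\gamma_1P_{ij}$ has the same $\xi$ as $\gamma_1P_{ij}$ and the same $\eta$ as $\gamma_4^{-1}Q_{ij}$. By~\eqref{quadric} these are $(h_i^2-1)/(4c)$ and $(k_j^2-1)/4$. Now \eqref{quadric} for $S$ gives
$$
c\left(\frac{2h(S)}{h_ik_j}\right)^2=(1-h_i^{-2})(1-k_j^{-2})+\frac{4c}{h_i^2k_j^2}.
$$
For $|M|$ large enough, depending only on $c$ and $\widehat K$, the right-hand side is a nonzero square in~$\widehat K$. This contradicts the choice of~$c$.
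\end{proof}

For finite fields we need Marggraff's theorem, see \cite[Theorem~13.5]{Wie} or \cite[Theorem~7.4B]{DM}. It states the following. Let a primitive permutation group on a finite set $\Omega$ have a subgroup that is transitive on a subset~$L$ and fixes $\Omega\setminus L$ pointwise, where $1<|L|<|\Omega|/2$. Then the group contains $\Alt(\Omega)$.

\begin{theorem}\label{Finite}
Let $K=\FF_q$, $q>2$, have characteristic $p>n$. Then the permutation group induced by $G(K)$ on $\CM_1(K)\sqcup\ldots\sqcup\CM_n(K)$ is
$$
\Alt(\CM_1(K))\times\ldots\times\Alt(\CM_n(K)).
$$
\end{theorem}

\begin{proof}
Step 1. The action on $\Omega=\CM_n(K)$ is transitive. Indeed, apply Lemma~\ref{Growth} and its rotated form alternately. The degree of the minimal polynomial of the matrix just modified increases until it reaches~$n$, and then it stays equal to~$n$. So after some horizontal step $v$ is cyclic for~$X$. A vertical shear then gives $Yv=0$, and by Lemma~\ref{Slice} a horizontal shear leads to~$O$.

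\smallskip
Step 2. The action on $\Omega$ is primitive. Let $B$ be a block containing $O$ and another point $P=(X,Y,v,w)$. Any element that maps some point of $B$ into $B$ preserves~$B$. On the space $E_{2n}$ consider the polynomials
$$
\Delta_k(f)=\tr(X+f(Y))^k-\tr(X_0+f(Y_0))^k,\qquad 1\le k\le n.
$$
By Lemma~\ref{Determines} and Newton's identities they are not all zero. If $\Delta_1=0$, then $\tr f(Y)=\tr f(Y_0)$ for $f\in E_{2n}$, hence for every polynomial~$f$, and then $\deg\Delta_k<k$. In either case some nonzero $\Delta_k$ has degree at most $\max(1,n-1)\le q-2$. By the Schwartz--Zippel bound, it is nonzero on a proportion at least $2/q$ of the $K$-points of~$E_{2n}$. On the other hand, the proportion of separable polynomials among the monic ones of degree $n$ is at least $1-1/q$. So by Lemma~\ref{Slice} there is $f\in K[t]$ such that $\chi=\chi_{X_0+f(Y_0)}$ is separable and differs from $\tilde\chi=\chi_{X+f(Y)}$.

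Some irreducible factor $\rho$ of $\chi$ does not divide~$\tilde\chi$. Choose $g\equiv1\pmod\rho$ with $g\equiv0\pmod{\tilde\chi\chi/\rho}$. Then $\Phi_{-f}\Psi_g\Phi_f$ fixes $P$ and maps $O$ to a point $O'\in B$ with $\tr Y'=\deg\rho\ne0$.

As $\chi_{Y'}\ne t^n$, some multiple of $\chi_{Y'}$ is congruent to $t^{n-1}$ modulo~$t^n$. The corresponding horizontal shear fixes~$O'$, so $B$ contains $O''=\Phi_{t^{n-1}}O$. By Lemma~\ref{Slice}, the polynomials $\chi_X$ of $O$ and $O''$ are coprime. By Remark~\ref{CRT}, every vertical shear agrees on $O$ with one that fixes~$O''$. Hence all vertical shears preserve~$B$. In particular $O+(0,1)\in B$. The polynomials $\chi_Y$ of $O$ and $O+(0,1)$ are coprime, so in the same way all horizontal shears preserve~$B$. By Step~1, $B=\Omega$.

\smallskip
Step 3. Fix a monic irreducible $\chi\in K[t]$ of degree~$n$, and let $L\subset\Omega$ be the set of points with $\chi_X=\chi$. By Lemma~\ref{Chart}, $|L|=q^n$ and $|\Omega|\ge q^{2n}>2|L|$. Let $T$ be the group of shears $\Psi_f$ with $f$ divisible by all monic polynomials of degree at most $n$ other than~$\chi$. Such $f$ take all values modulo~$\chi$, so $T$ is transitive on~$L$. It fixes all other points of $\CM_1(K)\sqcup\ldots\sqcup\CM_n(K)$. By Marggraff's theorem, the group induced on $\Omega$ contains $\Alt(\Omega)$.

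All shears are even permutations of~$\Omega$. For odd $p$ this holds because their order divides~$p$. For $p=2$ we have $n=1$, and a shear acts on each line that it translates nontrivially as a product of $q/2$ transpositions, an even number. So the induced group is exactly $\Alt(\Omega)$, which is simple.

The elements of $G(K)$ acting trivially on $\CM_1(K),\ldots,\CM_{n-1}(K)$ form a normal subgroup containing~$T$. Its image in $\Alt(\Omega)$ is normal and nontrivial, hence it is all of $\Alt(\Omega)$. Induction on $n$ completes the proof.
\end{proof}

\begin{remark}\label{Small}
If $K$ has characteristic $p$ with $0<p\le n$, then $G(K)$ is not transitive on $\CM_n(K)$. Indeed, simple points exist by Lemma~\ref{Chart}. A non-simple point is the direct sum of a quadruple of size $n-p$ and the quadruple $(t,d/dt,0,0)$ on $K[t]/(t^p)$. Since translations are transitive on $\CM_1(\FF_2)$, we conclude that, for an arbitrary field, $G(K)$ is transitive on $\CM_n(K)$ if and only if $n!\ne0$ in~$K$.
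\end{remark}

\emph{Final remarks.}
In characteristic $p\le n$, Theorem~\ref{Main}a) gives infinite transitivity on the simple points when $K$ is algebraically closed. Our argument for other fields depends on Lemma~\ref{Slice}, which needs $n!\neq0$. We do not know whether $G(K)$ is transitive on $\CM_n^\circ(K)$ for all fields of such small characteristic.

For an infinite field covered by Theorem~\ref{Main}b), the optimal number of shears is four or five. Parts a) and d) decide between these values for algebraically closed fields and for all local and global fields of characteristic zero. We have not decided it for every field.

\begin{thebibliography}{99}

\bibitem{An} R.~B.~Andrist, \emph{The density property for Calogero--Moser spaces}, arXiv:2006.11936.

\bibitem{AH} R.~B.~Andrist, G.~Huang, \emph{The symplectic holomorphic density property for Calogero-Moser spaces}, arXiv:2301.09444.

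\bibitem{BEE} Yu.~Berest, A.~Eshmatov, F.~Eshmatov, \emph{Multitransitivity of Calogero-Moser spaces}, Transform. Groups 21 (2016), 35--50; see also \emph{Dixmier groups and Borel subgroups}, arXiv:1401.7356.

\bibitem{BW} Yu.~Berest, G.~Wilson, \emph{Automorphisms and ideals of the Weyl algebra}, Math. Ann. 318 (2000), 127--147.

\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \emph{Permutation Groups}, Grad. Texts in Math. 163, Springer, 1996.

\bibitem{Fr} S.~Friedland, \emph{Inverse eigenvalue problems}, Linear Algebra Appl. 17 (1977), 15--51.

\bibitem{KMN} J.~Kesten, S.~Mathers, Z.~Normatov, \emph{Infinite transitivity on the Calogero--Moser space $\CM_2$}, Algebra Discrete Math. 31 (2021), 227--250.

\bibitem{Ku} K.~Kuyumzhiyan, \emph{Infinite transitivity for Calogero-Moser spaces}, Proc. Amer. Math. Soc. 148 (2020), 3723--3731.

\bibitem{Ma} S.~Maubach, \emph{Polynomial automorphisms over finite fields}, Serdica Math. J. 27 (2001), 343--350.

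\bibitem{Shi} T.~Shiota, \emph{Calogero-Moser hierarchy and KP hierarchy}, J. Math. Phys. 35 (1994), 5844--5849.

\bibitem{Wie} H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\bibitem{Wil} G.~Wilson, \emph{Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998), 1--41.

\end{thebibliography}

\end{document}
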